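\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\ONE}{{\bf 1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of the exit asymptotics near an unstable equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A diffusion with small additive noise is started on the stable manifold of an unstable equilibrium. We give a short proof of the theorem of Bakhtin (2008) on the almost sure limits of its exit point and its recentered exit time. One Gronwall estimate shows that the whole trajectory is close to the sum of two orbits of the unperturbed flow. We also correct a constant in the original statement.
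\end{abstract}

\section{Introduction}

Weak noise drives a dynamical system away from an unstable equilibrium in a time that is logarithmic in the noise intensity $\eps$. Kifer~\cite{Kifer} proved that this time is equivalent in probability to $\lambda^{-1}\ln(1/\eps)$, where $\lambda$ is the top Lyapunov exponent, and that the escape follows the corresponding invariant manifold; see also \cite{Eizenberg,Day}. For additive noise and a simple leading eigenvalue, Bakhtin~\cite{Bakhtin} showed that the exit point and the recentered exit time converge almost surely, and identified the limits.

The proof in \cite{Bakhtin} runs the process until its linearization reaches a small level $\delta$, restarts it near the invariant curve, and finally lets $\delta\to0$. It uses a chaining bound for the linearized process, a Riccati comparison, a stability property taken from the graph transform method, and the strong Markov property. Later treatments allow state-dependent noise and describe the exit point more finely, but they rely on a smooth conjugacy to a linear flow \cite{Networks,BPG} or on planar normal forms \cite{AB}. They also work in stages, and give convergence in law or in probability.

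The proof below needs none of these tools. We compare the diffusion with the \emph{sum} of the incoming orbit and a suitably delayed outgoing orbit. The drift $b$ vanishes at the origin, so
\[
|b(y+z)-b(y)-b(z)|\le M|y||z|.
\]
Thus the sum of the two orbits solves the unperturbed equation up to an error bounded by their product. Relative to the scale $\eps e^{\lambda t}$, this error is integrable in time, uniformly in $\eps$. A single application of Gronwall's inequality then carries the approximation from a fixed time all the way across the boundary, and the theorem can be read off.

Several ingredients are borrowed. The linearized process, its Gaussian limit, and the scalar computation in Lemma~\ref{lm:orbit} come from \cite{Bakhtin}; we prove what we need about them. The argument for Lemma~\ref{lm:linear} is classical asymptotic integration, as in \cite[Chapter~3]{CL}. The description of an escape as a deterministic orbit with a random delay appears for population processes in \cite{BHKK} and, in terms of a random initial condition, for one-dimensional diffusions in \cite{BCHK}; both use an approximation in stages. Adding two approximations is the familiar composite expansion of singular perturbation theory. Our contribution is to use it here in place of the staged analysis.

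Section~\ref{sec:setting} contains the assumptions and the theorem. The Gaussian variable is constructed in Section~\ref{sec:linear}, the main estimate is proved in Section~\ref{sec:error}, and the theorem is deduced in Section~\ref{sec:proof}. Two elementary lemmas are checked in Section~\ref{sec:aux}.

\section{The setting and the theorem}\label{sec:setting}

Let $G\subset\R^d$ be a compact set with piecewise smooth boundary whose interior $G^\circ$ contains $0$. Let $b$ be a $C^2$ vector field on a neighborhood of $G$, with $b(0)=0$. The exit from $G$ does not depend on the values of $b$ outside $G$, so after a cutoff we may assume that $b$ is defined on $\R^d$ and has compact support. Its Jacobian matrix $J$ then satisfies
\begin{equation}\label{eq:M}
|J(y)|\le M,\qquad |J(y)-J(z)|\le M|y-z|,\qquad y,z\in\R^d,
\end{equation}
for some $M$. Here $|\cdot|$ is the Euclidean norm or the associated operator norm. We write $(S^t)_{t\in\R}$ for the flow of $b$.

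Let $W$ be a standard $d$-dimensional Wiener process. For every continuous path of $W$ and every $\eps>0$, the equation
\[
X_\eps(t)=x+\int_0^t b(X_\eps(s))\,ds+\eps W(t)
\]
has a unique solution. The exit time and the exit point are
\[
\tau_\eps=\inf\{t\ge0:\ X_\eps(t)\in\partial G\},\qquad H_\eps=X_\eps(\tau_\eps).
\]

Assume that $A=J(0)$ has a simple eigenvalue $\lambda>0$ and that every other eigenvalue has real part below $\lambda$. Choose a column vector $v$ and a row vector $\ell$ with
\[
Av=\lambda v,\qquad \ell A=\lambda\ell,\qquad |v|=1,\qquad \ell v=1.
\]
Then $v\ell$ is the projection onto $v$ along the invariant subspace $L=\ker\ell$. For $B=A-\lambda I$, the spectral assumption gives
\begin{equation}\label{eq:B}
\lim_{t\to\infty}e^{tB}=v\ell,\qquad K:=\sup_{t\ge0}|e^{tB}|<\infty.
\end{equation}

As in \cite{Bakhtin}, $\gamma$ is the locally invariant $C^1$ curve tangent to $v$ at the origin. Near the origin we parametrize it so that $\ell\gamma(z)=z$, whence $\gamma(z)=zv+o(z)$. Its two branches are assumed to cross $\partial G$ transversally at points $q_+$ and $q_-$. That is, for all small $\delta>0$ the orbit of $\gamma(\pm\delta)$ first meets $\partial G$ at $q_\pm$, after a time $t_\pm(\delta)$, and $S^tq_\pm\notin G$ for all small $t>0$. Put
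\begin{equation}\label{eq:h}
h_\pm=\lim_{\delta\downarrow0}\Bigl(\frac{\ln\delta}{\lambda}+t_\pm(\delta)\Bigr).
\end{equation}

\begin{lemma}\label{lm:orbit}
The limits \eqref{eq:h} exist and are finite. Moreover, $S^tq_\pm\in G^\circ$ for all $t<0$, and
\[
\lim_{t\to-\infty}e^{-\lambda t}S^tq_\pm=\pm e^{\lambda h_\pm}v.
\]
\end{lemma}

The proof is in Section~\ref{sec:aux}. We can now state the theorem of \cite{Bakhtin}.

\begin{theorem}\label{th:main}
Suppose that $S^tx\in G^\circ$ and $|S^tx|\le C_0e^{-\mu t}$ for all $t\ge0$, where $C_0,\mu>0$.
\begin{enumerate}
\item There are a number $\sigma=\sigma(x)>0$ and a standard Gaussian variable $\Nc$, defined on the probability space of $W$, such that almost surely, as $\eps\to0$,
\begin{align*}
H_\eps&\to q_+\ONE_{\{\Nc>0\}}+q_-\ONE_{\{\Nc<0\}},\\
\tau_\eps-\frac{\ln(1/\eps)}{\lambda}&\to h_+\ONE_{\{\Nc>0\}}+h_-\ONE_{\{\Nc<0\}}-\frac{\ln(\sigma|\Nc|)}{\lambda}.
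\end{align*}
\item The law of $\bigl(H_\eps,\ \tau_\eps-\lambda^{-1}\ln(1/\eps)\bigr)$ converges weakly to
\[
\tfrac12\,\delta_{q_+}\times\mu_{h_+,\sigma}+\tfrac12\,\delta_{q_-}\times\mu_{h_-,\sigma},
\]
where $\mu_{h,\sigma}$ is the law of $h-\lambda^{-1}\ln(\sigma|\Nc|)$.
\item If $x=0$, then $\sigma=|\ell|\,(2\lambda)^{-1/2}$. In particular, $\sigma=(2\lambda)^{-1/2}$ when $L\perp v$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part~3 is stated in \cite{Bakhtin} without the factor $|\ell|$, which is the norm of the projection $v\ell$ and equals $1$ exactly when $L\perp v$. The factor cannot be omitted, since changing $\sigma$ translates the limit law of the exit time. For example, take the unit disc and $b(y_1,y_2)=(y_1+2y_2,\,-y_2)$. Then $\lambda=1$ and $\ell=(1,1)$, so $\sigma=1$ rather than $2^{-1/2}$.
\end{remark}

\begin{remark}
The condition $S^tx\in G^\circ$ is tacit in \cite{Bakhtin}. It is needed: if the orbit of $x$ leaves $G$, then $\tau_\eps$ stays bounded. The assumptions of \cite{Bakhtin} that $\gamma\in C^2$ and that $G$ contains no other equilibrium are not used here.
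\end{remark}

\section{The linearized equation}\label{sec:linear}

We use Gronwall's inequality in the following form, verified in Section~\ref{sec:aux}.

\begin{lemma}\label{lm:gronwall}
Let $u$ be a vector- or matrix-valued $C^1$ function on $[s,t]$ such that $|\dot u-Bu|\le a|u|+f$, where $a,f\ge0$ are continuous. Then
\[
|u(t)|\le K\Bigl(|u(s)|+\int_s^tf\Bigr)\exp\Bigl(K\int_s^ta\Bigr).
\]
\end{lemma}

Write $p(t)=S^tx$ for the incoming orbit, and let $Y$ solve
\[
Y(t)=\int_0^tJ(p(s))Y(s)\,ds+W(t).
\]

\begin{lemma}\label{lm:linear}
There is a centered Gaussian variable $N$ of variance $\sigma^2>0$ such that $e^{-\lambda t}Y(t)\to Nv$ in $L^2$ as $t\to\infty$. If $x=0$, then $\sigma^2=|\ell|^2/(2\lambda)$.
\end{lemma}

\begin{proof}
Let $R(t)=J(p(t))-A$. Since $|R|\le M|p|$, this function is integrable on $[0,\infty)$. For $t\ge s\ge0$, define the matrix $\Psi_s(t)$ by
\[
\partial_t\Psi_s(t)=(B+R(t))\Psi_s(t),\qquad \Psi_s(s)=I.
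\]
By Lemma~\ref{lm:gronwall}, $\Psi_s(t)$ is bounded uniformly in $s$ and $t$. Variation of constants, \eqref{eq:B}, and dominated convergence give
\[
\Psi_s(t)=e^{(t-s)B}+\int_s^te^{(t-r)B}R(r)\Psi_s(r)\,dr\ \longrightarrow\ v\,k(s),\qquad t\to\infty,
\]
where $k(s)=\ell+\ell\int_s^\infty R(r)\Psi_s(r)\,dr$. The row vector $k(s)$ is bounded and tends to $\ell\ne0$ as $s\to\infty$. Hence
\[
N=\int_0^\infty e^{-\lambda s}k(s)\,dW(s)
\]
is centered Gaussian with variance $\sigma^2=\int_0^\infty e^{-2\lambda s}|k(s)|^2ds\in(0,\infty)$. The solution formula for linear equations \cite[Section~5.6]{KS} reads
\[
e^{-\lambda t}Y(t)=\int_0^te^{-\lambda s}\Psi_s(t)\,dW(s).
\]
This tends to $Nv$ in $L^2$, by It\^o's isometry and dominated convergence. If $x=0$, then $R\equiv0$ and $k\equiv\ell$, which gives the value of $\sigma^2$.
\end{proof}

Convergence in $L^2$ implies almost sure convergence along a subsequence. So there are times $s_n\to\infty$ such that, with probability one,
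\begin{equation}\label{eq:good}
N\ne0,\qquad e^{-\lambda s_n}Y(s_n)\to Nv,\qquad \sup_{t\ge0}\frac{|W(t)|}{1+t}<\infty.
\end{equation}
From now on we fix an outcome satisfying \eqref{eq:good}, and the argument is deterministic.

\section{The error of the two-orbit approximation}\label{sec:error}

Let $(q,h)=(q_+,h_+)$ if $N>0$, and $(q,h)=(q_-,h_-)$ if $N<0$. Define the predicted exit time and the outgoing orbit by
\[
\theta_\eps=h-\frac{\ln(\eps|N|)}{\lambda},\qquad \phi_\eps(t)=S^{t-\theta_\eps}q.
\]

\begin{lemma}\label{lm:main}
As $\eps\to0$,
\[
\sup_{0\le t\le\theta_\eps+1}|X_\eps(t)-p(t)-\phi_\eps(t)|\to0.
\]
\end{lemma}

\begin{proof}
The letter $C$ denotes constants that may depend on the outcome, but not on $\eps$ or on any time variable. We measure errors on the scale
\[
\rho_\eps(t)=\eps e^{\lambda t}=|N|^{-1}e^{\lambda h}e^{\lambda(t-\theta_\eps)}.
\]
By Lemma~\ref{lm:orbit} and the second expression for $\rho_\eps$,
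\begin{equation}\label{eq:phi}
|\phi_\eps(t)|\le C\rho_\eps(t)\quad\text{for }t\le\theta_\eps+1,
\qquad
\lim_{\eps\to0}\frac{\phi_\eps(t)}{\rho_\eps(t)}=Nv\quad\text{for fixed }t.
\end{equation}
Also, $\rho_\eps$ and its integral over $[0,\theta_\eps+1]$ are bounded by $C$ on that interval. Put
\[
w_\eps=X_\eps-\eps W-p-\phi_\eps,\qquad u_\eps=w_\eps/\rho_\eps.
\]
Both functions are $C^1$, because $\eps W$ has been subtracted.

\smallskip\noindent\emph{The Gronwall estimate.}
Omitting the index on $w$ and $\phi$, we have
\begin{align*}
\dot w-Aw={}&\bigl[b(p+\phi+w)-b(p+\phi)-Aw\bigr]\\
&+\bigl[b(X_\eps)-b(X_\eps-\eps W)\bigr]+\bigl[b(p+\phi)-b(p)-b(\phi)\bigr].
\end{align*}
By \eqref{eq:M}, the first bracket has norm at most $M(|p|+|\phi|+|w|)|w|$, and the second at most $M\eps|W|$. Since $b(0)=0$, the third equals
\[
\int_0^1\bigl(J(p+r\phi)-J(r\phi)\bigr)\phi\,dr,
\]
so its norm is at most $M|p||\phi|$. Divide by $\rho_\eps$ and use \eqref{eq:phi}. At all times $t\in[0,\theta_\eps+1]$ at which $|u_\eps(t)|\le1$, we get
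\[
|\dot u_\eps-Bu_\eps|\le C(|p|+\rho_\eps)|u_\eps|+Cf,
\qquad f(t):=e^{-\lambda t}|W(t)|+|p(t)|.
\]
The function $f$ is integrable on $[0,\infty)$, and $\int_0^{\theta_\eps+1}(|p|+\rho_\eps)\le C$. Lemma~\ref{lm:gronwall} therefore yields a constant $C_*\ge1$, independent of $\eps,s,t$, such that
\begin{equation}\label{eq:key}
|u_\eps(t)|\le C_*\Bigl(|u_\eps(s)|+\int_s^\infty f\Bigr)
\end{equation}
whenever $0\le s\le t\le\theta_\eps+1$ and $|u_\eps|\le1$ on $[s,t]$.

\smallskip\noindent\emph{The initial value.}
On a fixed interval $[0,s]$, the usual Gronwall inequality gives $X_\eps-p=O(\eps)$. Hence $D=X_\eps-p-\eps Y$ satisfies $\dot D=J(p)D+O(\eps^2)$ with $D(0)=0$, and so $D=O(\eps^2)$ there. Together with \eqref{eq:phi}, this gives
\[
\lim_{\eps\to0}u_\eps(s)=e^{-\lambda s}Y(s)-Nv-e^{-\lambda s}W(s).
\]
By \eqref{eq:good}, the right side tends to $0$ along $s=s_n$.

\smallskip\noindent\emph{Conclusion.}
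Given $\eta\in(0,1)$, we can thus fix $s=s_n$ so large that the right side of \eqref{eq:key} is less than $\eta$ for all small $\eps$. Then $|u_\eps(s)|<\eta$, and \eqref{eq:key} rules out a first time in $[s,\theta_\eps+1]$ at which $|u_\eps|=\eta$. So $|w_\eps|\le\eta\rho_\eps\le C\eta$ on that interval. On $[0,s]$ we have $w_\eps=O(\eps)$. Finally, $\eps W=O(\eps\ln(1/\eps))$ on $[0,\theta_\eps+1]$ by \eqref{eq:good}. As $\eta$ is arbitrary, the lemma follows.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

Take any $\eta\in(0,1)$ small enough that $S^\eta q\notin G$. By the hypothesis on $x$ and Lemma~\ref{lm:orbit},
\[
\Gamma=\{0\}\cup\{S^tx:\ t\ge0\}\cup\{S^tq:\ t\le-\eta\}
\]
is a compact subset of $G^\circ$. For $0\le t\le\theta_\eps-\eta$, both $p(t)$ and $\phi_\eps(t)$ lie in $\Gamma$. One of the two is uniformly small as $\eps\to0$: it is $\phi_\eps(t)$ if $t\le\theta_\eps/2$, and $p(t)$ otherwise. By Lemma~\ref{lm:main}, the distance from $X_\eps(t)$ to $\Gamma$ tends to $0$ uniformly over these $t$. Hence $\tau_\eps>\theta_\eps-\eta$ for small $\eps$.

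The same lemma gives
\begin{equation}\label{eq:window}
\sup_{|t|\le1}|X_\eps(\theta_\eps+t)-S^tq|\to0.
\end{equation}
Since $G$ is closed, $X_\eps(\theta_\eps+\eta)\notin G$ for small $\eps$, and so $\tau_\eps<\theta_\eps+\eta$. We conclude that $\tau_\eps-\theta_\eps\to0$, and then $H_\eps\to q$ by \eqref{eq:window}. This is Part~1, with $\Nc=N/\sigma$.

Almost sure convergence implies weak convergence, and the sign of $\Nc$ is uniform and independent of $|\Nc|$. This gives Part~2. Part~3 is the last assertion of Lemma~\ref{lm:linear}.\qed

\section{Auxiliary lemmas}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lm:orbit}]
On $\gamma$, near the origin, the flow is described by the scalar equation
\[
\dot z=\ell b(\gamma(z))=\lambda z+O(z^2),
\]
because $\ell A=\lambda\ell$ and $\gamma(z)=O(z)$. Fix a small $\delta_0$ such that $\dot z/z\ge\lambda/2$ and $\gamma(z)\in G^\circ$ for $0<|z|\le\delta_0$. For $t\le-t_\pm(\delta_0)$ we then have $S^tq_\pm=\gamma(z(t))$, where $\pm z(t)$ is positive and tends to $0$ monotonically and exponentially fast as $t\to-\infty$. In particular, $S^tq_\pm\in G^\circ$ for all $t<0$, and $t_\pm(|z(t)|)=-t$.

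The derivative of $\lambda^{-1}\ln|z(t)|-t$ is $O(|z(t)|)$, which is integrable at $-\infty$. So this function has a finite limit at $-\infty$, and the substitution $\delta=|z(t)|$ identifies it with \eqref{eq:h}. Therefore $e^{-\lambda t}z(t)\to\pm e^{\lambda h_\pm}$, and $\gamma(z)=zv+o(z)$ gives the last claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:gronwall}]
For $r\in[s,t]$, variation of constants and \eqref{eq:B} give
\[
|u(r)|\le K\Bigl(|u(s)|+\int_s^tf\Bigr)+K\int_s^ra|u|.
\]
Now apply Gronwall's inequality.
\end{proof}

\end{document}
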